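\documentclass{article}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{On the exact law of the iterated logarithm\\ for rearranged lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a lacunary sequence $(n_k)_{k\ge1}$, the sums $\sum_{k\le N} f(n_kx)$ and the discrepancy of $(n_kx)_{k\ge1}$ obey a bounded law of the iterated logarithm. The limsup is sensitive to arithmetic: it can depend on $x$, and it can change when the terms are rearranged. Its value has been known only for special sequences or under Diophantine hypotheses. We determine it for every Hadamard lacunary sequence of integers, taken in any order, and more generally for every Sidon set. It is the critical exponent of an explicit series built from the equations $an_k+bn_l=c$. As consequences, Philipp's theorem extends to all Sidon sets, and we obtain necessary and sufficient conditions for the permutation-invariant LIL, answering a question of Aistleitner, Berkes and Tichy. We also show that rearrangements of a single lacunary series can produce any even measurable limsup function with values in a fixed interval.
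\end{abstract}

\section{Introduction}

Let $(n_k)_{k\ge1}$ be a sequence of positive integers with
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1\qquad(k=1,2,\ldots).
\end{equation}
A theorem of Erd\H{o}s and G\'al \cite{eg} states that
\begin{equation}\label{eglil}
\limsup_{N\to\infty}\frac{\sum_{k=1}^N\cos2\pi n_kx}{\sqrt{2N\log\log N}}=\frac1{\sqrt2}\qquad\textup{a.e.},
\end{equation}
just as if the summands were independent. Now let $f$ be a real function with
\begin{equation}\label{fcond}
f(x+1)=f(x),\qquad\int_0^1f(x)\,dx=0,\qquad\mathrm{Var}_{[0,1]}f<\infty .
\end{equation}
Put $S_N(f)=\sum_{k\le N}f(n_kx)$, and let $D_N$ be the discrepancy of $n_1x,\ldots,n_Nx$ modulo one. Philipp \cite{ph}, following Takahashi \cite{ta}, showed that under (\ref{had}) the two quantities
\begin{equation}\label{two}
\limsup_{N\to\infty}\frac{S_N(f)}{\sqrt{2N\log\log N}},\qquad
\limsup_{N\to\infty}\frac{ND_N}{\sqrt{2N\log\log N}}
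\end{equation}
are bounded almost everywhere.

For independent uniform variables these quantities would equal $\|f\|_2$ and $1/2$. For lacunary sequences they are much harder to predict. In the example of Erd\H{o}s and Fortet (see \cite{kac}), where $n_k=2^k-1$ and $f(x)=\cos2\pi x+\cos4\pi x$, the first is $\sqrt2\,|\cos\pi x|$. Fukuyama \cite{f08} computed the second for geometric progressions and found $\sqrt{42}/9$ for $n_k=2^k$. The limsup for the discrepancy can also depend on $x$ \cite{airr,f10}. It can change under a permutation of the terms \cite{f09}, although it remains bounded \cite{fm}.

These effects come from the Diophantine equations
\begin{equation}\label{dio}
an_k+bn_l=c,\qquad1\le k,l\le N .
\end{equation}
Aistleitner \cite{a10} recovered the independent values in (\ref{two}) when (\ref{dio}) has $O(N/(\log N)^{1+\ve})$ nontrivial solutions. Aistleitner, Fr\"uhwirth and Prochno \cite{afp} showed that $O(N/(\log N)^{1-\ve})$ does not suffice. In \cite{a13} Aistleitner computed the limsup for the discrepancy of increasing lacunary sequences for which the proportions of solutions of (\ref{dio}) converge in a sufficiently strong sense. For permuted sequences, Aistleitner, Berkes and Tichy \cite{abt,abt2} proved the exact LIL when the number of solutions is bounded uniformly in $c$. They left open whether this condition is necessary.

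The aim of this paper is to evaluate both quantities in (\ref{two}) with no hypothesis on (\ref{dio}) and none on the order of the terms. We also replace the gap condition by the weaker assumption that $\{n_k\}$ is a Sidon set, which does not refer to an order at all. The values of $c$ for which (\ref{dio}) has many solutions define a trigonometric polynomial $v_N(x)$, which acts as a conditional variance. The limsup is read off from the numbers $v_N(x)$ by a convergence test.

Section 2 contains the results for cosine sums, and Section 3 those for general $f$ and for the discrepancy. Everything is proved in Section 4.

\section{The trigonometric system}

Write $e(x)=e^{2\pi ix}$. We call a sequence $(n_k)_{k\ge1}$ of distinct positive integers, \emph{not necessarily increasing}, a \emph{Sidon sequence} if there is a constant $K$ such that
$$
\sum_k|a_k|\le K\max_x\Big|\sum_ka_ke(n_kx)\Big|
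$$
for all finitely supported complex $(a_k)$. Sequences satisfying (\ref{had}), their finite unions and all their permutations are Sidon sequences. There are also Sidon sets which are not finite unions of lacunary sets; see Rudin \cite{ru}.

For a real sequence $(v_N)$ define
\begin{equation}\label{test}
\mathcal L(v_N)=\inf\Big\{\lambda>0:\sum_{N\ge3,\ v_N>0}\frac1{N(\log N)^{\lambda^2/v_N}}<\infty\Big\}.
\end{equation}
If $v_N\to v\ge0$, then $\mathcal L(v_N)=\sqrt v$. In general $\mathcal L(v_N)$ depends both on how large $v_N$ becomes and on how often. For instance, let $v_N=V>1$ on about $m^\beta$ of the first $m$ dyadic blocks, where $0<\beta<1$, and let $v_N=1$ elsewhere. Then $\mathcal L(v_N)^2=\max(1,\beta V)$.

Let $r_N(c)$ be the number of representations $c=\pm n_k\pm n_l$ with $1\le k,l\le N$, counting ordered pairs and all choices of signs.

\begin{thm}\label{trig}
Let $(n_k)_{k\ge1}$ be a Sidon sequence and put
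$$
v_N(x)=\frac1{4N}\sum_{c\in\Z:\ r_N(c)\ge4N/(\log N)^2}r_N(c)\cos2\pi cx .
$$
Then
$$
\limsup_{N\to\infty}\frac{\sum_{k=1}^N\cos2\pi n_kx}{\sqrt{2N\log\log N}}=\mathcal L(v_N(x))\qquad\textup{a.e.}
$$
\end{thm}

Under (\ref{had}) only the term $c=0$ survives for large $N$, and we get (\ref{eglil}). For the sequence $2,3,4,5,8,9,16,17,\ldots$ the terms $c=\pm1$ survive as well, and the limsup is $|\cos\pi x|$. The next theorem says when no rearrangement can produce such an effect.

\begin{thm}\label{trigperm}
All permutations of a Sidon sequence satisfy (\ref{eglil}) if and only if $r_N(c)$ is bounded uniformly in $N\ge1$ and $c\ne0$.
\end{thm}

\section{The system $f(nx)$}

Let $L_N(a,b,c)$ be the number of solutions $(k,l)$ of (\ref{dio}). For $f$ satisfying (\ref{fcond}) put
$$
\gamma_N(c)=\frac1N\sum_{a,b\ne0}\hat f(a)\hat f(b)L_N(a,b,c).
$$
This is the $c$-th Fourier coefficient of $S_N(f)^2/N$. Keeping only the large coefficients gives the real trigonometric polynomial
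\begin{equation}\label{vdef}
v_N(x)=\sum_{c:\ |\gamma_N(c)|\ge(\log N)^{-2}}\gamma_N(c)\,e(cx).
\end{equation}
We set $\Lambda_f(x)=\mathcal L(v_N(x))$. The following is our main result.

\begin{thm}\label{main}
Let $(n_k)_{k\ge1}$ be a Sidon sequence and let $f$ satisfy (\ref{fcond}). Then $\Lambda_f$ is bounded, and for almost all $x$
$$
\limsup_{N\to\infty}\frac{S_N(f)}{\sqrt{2N\log\log N}}
=-\liminf_{N\to\infty}\frac{S_N(f)}{\sqrt{2N\log\log N}}=\Lambda_f(x).
$$
\end{thm}

In particular, equations with three or more unknowns never influence the limsup. In the Erd\H{o}s--Fortet example $v_N(x)\to1+\cos2\pi x$, which gives the value quoted above.

For an interval $I\subset[0,1)$ write $\Lambda_I=\Lambda_f$, where $f$ is the periodic extension of $\mathbf 1_I-|I|$.

\begin{thm}\label{disc}
For every Sidon sequence,
\begin{equation}\label{disclil}
\limsup_{N\to\infty}\frac{ND_N}{\sqrt{2N\log\log N}}=\sup_I\Lambda_I(x)\qquad\textup{a.e.},
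\end{equation}
where $I$ runs over the intervals with dyadic rational endpoints. The right-hand side is bounded by a constant depending only on $K$.
\end{thm}

Thus Philipp's bounded LIL holds for all Sidon sets. The closest earlier result is the formula of \cite{a13}, which concerns increasing sequences with (\ref{had}) whose Diophantine statistics converge.

We next ask when the limsup takes its classical value.

\begin{thm}\label{thr}
Let $(n_k)_{k\ge1}$ be a Sidon sequence such that for all nonzero $a,b$ and all $\ve>0$
\begin{equation}\label{few}
\sup_{c\ne0}L_N(a,b,c)=O\big(N/(\log N)^{1-\ve}\big).
\end{equation}
If $f$ satisfies (\ref{fcond}) and the limit
\begin{equation}\label{gamma}
\gamma=\lim_{N\to\infty}N^{-1}\|S_N(f)\|_2^2
\end{equation}
exists, then $\Lambda_f=\sqrt\gamma$ a.e. If, besides (\ref{few}), $L_N(a,b,0)=o(N)$ whenever $a+b\ne0$, then (\ref{gamma}) holds with $\gamma=\|f\|_2^2$, and the limsup in (\ref{disclil}) is $1/2$ a.e.
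\end{thm}

By the examples of \cite{afp}, it is not enough to assume (\ref{few}) for one fixed $\ve>0$. So Theorem \ref{thr} closes the gap between \cite{a10} and \cite{afp}: the borderline order $N/\log N$ is on the side of independence.

For permutation-invariance we use the two conditions of \cite{abt}. A sequence satisfies

\medskip
{\bf Condition $\mathbf D_2$}, if for all nonzero $a,b$ the numbers $L_N(a,b,c)$ are bounded uniformly in $N\ge1$ and $c\ne0$;

\medskip
{\bf Condition $\mathbf D_2^*$}, if in addition $L_N(a,b,0)$ is bounded in $N$ whenever $a+b\ne0$.

\begin{thm}\label{perm}
Let $(n_k)_{k\ge1}$ be a Sidon sequence.

\textup{(a)} Condition $\mathbf D_2^*$ holds if and only if, for every permutation of the sequence and every $f$ satisfying (\ref{fcond}), the first limsup in (\ref{two}) equals $\|f\|_2$ a.e.

\textup{(b)} Condition $\mathbf D_2$ holds if and only if, for every permutation and every such $f$ for which the limit (\ref{gamma}) exists, this limsup equals $\sqrt\gamma$ a.e.
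\end{thm}

Under (\ref{had}), the sufficiency of these conditions is due to Aistleitner, Berkes and Tichy \cite{abt,abt2}. They also showed that the LIL can fail when one fixed equation has infinitely many nontrivial solutions. The necessity of the uniform bound is the question they left open in \cite{abt}.

Without such conditions, rearrangement has a very strong effect.

\begin{thm}\label{any}
Let $f(x)=\cos2\pi x+\cos4\pi x$. There is a sequence satisfying (\ref{had}) with $q=2$ and having the following property. For every even, $1$-periodic measurable function $\Lambda$ with $1\le\Lambda\le\sqrt{6/5}$, some permutation $\sigma$ satisfies
$$
\limsup_{N\to\infty}\frac{\sum_{k=1}^Nf(n_{\sigma(k)}x)}{\sqrt{2N\log\log N}}=\Lambda(x)\qquad\textup{a.e.}
$$
\end{thm}

The Sidon property is essential to our proofs. We make no claim about denser sequences, such as those of polynomial growth.

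\section{Proofs}

Theorem \ref{trig} is the case $f(x)=\cos2\pi x$ of Theorem \ref{main}. Theorem \ref{trigperm} will come out of the proof of Theorem \ref{perm}.

The usual martingale approximation needs gaps, so we work with moments. We draw a sparse random sample of the sequence and look at the integers that it is likely to generate. A Sidon set contains few of them. This forces almost every solution of a long linear equation to split into pairs, which gives Gaussian moments with a variance depending on $x$. A weighted second moment estimate then serves as a conditional Borel--Cantelli lemma.

Three ingredients are classical. Lemma \ref{mesh} is a form of Kahane's mesh condition \cite{kah}. The alternative between many disjoint solutions and a small hitting set in Lemma \ref{wick} is that of the sunflower lemma \cite{er}. The dyadic splitting of intervals follows \cite{ph}.

We write $\p,\E$ for Lebesgue measure and integral on $[0,1]$, and $\|U\|_A=\sum_c|\hat U(c)|$. Constants $C$ depend only on $K$ unless stated otherwise. We assume that
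$$
|\hat f(h)|\le1/|h|.
$$
This is no restriction: rescaling $f$ amounts to multiplying the threshold in (\ref{vdef}) by a constant, which affects only the constants in Lemma \ref{var}.

For $i\ge1$ put
$$
u=i^{1/30},\quad M=e^u,\quad Q=\lfloor e^M\rfloor,\quad R=2\lfloor u^5\rfloor,\quad p=\exp(-Mu^{-15}),
$$
$$
\Delta_i=\{N\ge3:(i-1)^{1/30}<\log\log N\le u\}.
$$
The index $i$ is always assumed to be large, and is mostly suppressed. Note that $\sum_iM^{-\delta}<\infty$ for every $\delta>0$. With $\ell(E)=\sum_{N\in E}1/N$ we have
\begin{equation}\label{block}
\ell(\Delta_i)\asymp Mu^{-29},\qquad Q\exp(-Mu^{-29})\le N\le Q\quad(N\in\Delta_i).
\end{equation}
In particular, for $N\in\Delta_i$ we have $M/2\le\log N\le M$, and $p^\delta Q\le NM^{-B}$ for any fixed $\delta,B>0$.

\subsection{Conditional Gaussian moments.}

\begin{lmm}\label{mesh}
Let $d_1,\ldots,d_r$ and $h\ne0$ be integers, and let $B_1,\ldots,B_r\ge1$. The number of indices $k$ for which
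$$
hn_k=\sum_jm_jd_j\qquad\text{with }m_j\in\Z,\quad\sum_j|m_j|/B_j\le2,
$$
is at most $C\sum_j\log(2B_j)$.
\end{lmm}

\noindent\emph{Proof.} Let $U$ be the set of these indices, which we may assume nonempty. Choose a vector $m^{(k)}$ for each $k\in U$, and consider $P(y)=\sum_{k\in U}\pm e(m^{(k)}\cdot y)$ on the $r$-dimensional torus. The substitution $y_j=d_jx$ shows that $\max|P|\ge|U|/K$ for every choice of signs.

Take the grid with $\lceil30KB_j\rceil$ equally spaced points in the $j$-th coordinate. Moving to the nearest grid point changes each exponential by at most $1/(2K)$. So $|P|\ge|U|/(2K)$ at some grid point. For random signs and a fixed point, Hoeffding's inequality bounds the probability of this by $4\exp(-|U|/(16K^2))$. Hence $|U|\le16K^2\log\big(4\prod_j\lceil30KB_j\rceil\big)$. \hfill$\square$

\medskip
A \emph{letter} is a pair $(k,h)$ with $1\le k\le Q$ and $0<|h|\le Q^4$. We call $k$ its index, $h$ its harmonic and $hn_k$ its value. The sum of $1/|h|$ over all harmonics is at most $CM$.

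Let $T$ be a random set containing each index $k\le Q$ independently with probability $p$. Let $\cC$ be the set of integers which, with probability at least $3/4$, are sums of at most $2R$ values of letters with indices in $T$. This is a fixed symmetric set containing $0$. Put $\cC_2=\cC+\cC$.

\begin{lmm}\label{sample}
Let $h\ne0$ and $B\ge1$, let $U$ be a finite set of indices, and let $\cD$ be a random finite set of integers. Suppose that each $k\in U$ satisfies
$$
hn_k\in\cC_2+\{bd:\ b\in\Z,\ |b|\le B,\ d\in\cD\cup\{0\}\}
$$
with probability at least $1/2$. If $\cD$ has expected size $\nu$, then
$$
|U|\le C_1\big(\nu\log(2B)+pQM\big).
$$
\end{lmm}

\noindent\emph{Proof.} Take $T$ independent of $\cD$. An element of $\cC_2$ is, with probability at least $1/2$, a sum of at most $4R$ values with indices in $T$. Apply Lemma \ref{mesh} to the elements of $\cD$, with $B_j=B$, together with the $n_l$ for $l\in T$, with $B_j=4RQ^4$. Each $k\in U$ is counted with probability at least $1/4$. Taking expectations gives the claim. \hfill$\square$

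\medskip
Fix an integer $d_0\ge\max(2,2C_1)$. Call the letter $(k,h)$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] $hn_k\in\cC_2$;
\item[(E2)] $jn_k\in\cC_2$ for some $1\le j\le M^{10}$;
\item[(E3)] $k$ lies in a set of $d_0$ indices from $[1,Q]$, any two of which, $l$ and $l'$, satisfy $h(n_l-n_{l'})\in\cC_2$.
\end{enumerate}
The other letters are \emph{regular}. This classification is symmetric under $h\mapsto-h$. For each $h$,
\begin{equation}\label{exc}
\#\{k:(k,h)\text{ is exceptional}\}\le CpQM^{11}.
\end{equation}
For (E1) and (E2) this follows from Lemma \ref{sample} with $\cD=\emptyset$. For (E3), let $U$ be the set of indices concerned, and put each $hn_l$ with $l\in U$ into $\cD$ independently with probability $1/d_0$. A set of $d_0$ indices is hit with probability at least $1-1/e$. So Lemma \ref{sample} with $B=1$ gives $|U|\le|U|/2+C_1pQM$, and (\ref{exc}) follows.

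Two regular letters are \emph{linked} if the sum of their values lies in $\cC$. If two letters are linked to the same letter, their values differ by an element of $\cC_2$. Therefore (E3) and (E2) give:
\begin{enumerate}
\item[(L1)] a letter is linked to fewer than $d_0$ letters with any given harmonic;
\item[(L2)] if a letter is linked to two different letters with the same index, their harmonics differ by more than $M^{10}$.
\end{enumerate}

For trigonometric polynomials $F,F'$, let $V(F,F')$ be the part of the Fourier expansion of $FF'$ with frequencies in $\cC$, and let $V(F)=V(F,F)$. For $J\subset[1,Q]$ and a real periodic $g$ of mean zero put
$$
S_J(g)=\sum_{k\in J}g(n_kx),\qquad
G_J(g)=\sum_{k\in J}\ \sum_{h:\,(k,h)\text{ regular}}\hat g(h)e(hn_kx).
$$
Then $G_J(g)$ is real, and $V(G_J(g),G_{J'}(g'))$ is a sum over linked pairs of letters.

\begin{lmm}\label{wiener}
Let $|\hat g(h)|,|\hat g'(h)|\le1/|h|$. Then
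\begin{equation}\label{crude}
\|V(G_J(g),G_{J'}(g'))\|_A\le CM^2|J|.
\end{equation}
If moreover $|\hat g(h)|\le\eta$ for all $h$, and $|J|\le2N$ with $N\in\Delta_i$, then
\begin{equation}\label{fine}
\|V(G_J(g),G_J(g'))\|_A\le C\big(\sqrt\eta\,|J|+NM^{-6}\big).
\end{equation}
\end{lmm}

\noindent\emph{Proof.} The bound (\ref{crude}) is immediate from (L1).

Let $H\le2Q^4$ be a power of two. For a regular letter $(k,h)$, let $d(k,h)$ count the letters $(l,h')$ linked to it with $l\in J$ and $|h'|\le H$. By (L1), $d(k,h)\le2d_0H$. By (L2), each index $l$ occurs in this count at most $m=1+2HM^{-10}$ times.

Fix $h$ and $d\ge1$, and put each $n_l$ with $l\in J$ into $\cD$ independently with probability $\min(1,m/d)$. If $d(k,h)\ge d$, then with probability at least $1/2$ one of the counted indices is chosen. Lemma \ref{sample} with $B=H$ yields
$$
\#\{k:d(k,h)\ge d\}\le C\big(m|J|d^{-1}\log(2H)+pQM\big).
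$$
Summing over $d\le2d_0H$, we obtain
\begin{equation}\label{deg}
\sum_kd(k,h)\le C\big(m|J|\log^2(2H)+HpQM\big).
\end{equation}
Consider the linked pairs whose larger harmonic, in absolute value, lies in $(H/2,H]$. We sum over the smaller harmonic $h$. Whether it belongs to $g$ or to $g'$, these pairs contribute at most $C\min(\eta,1/H)\log(2H)$ times the right-hand side of (\ref{deg}). Since $m\min(\eta,1/H)\le\sqrt{\eta/H}+2M^{-10}$, summation over the $O(M)$ values of $H$ gives $C(\sqrt\eta+M^{-6})|J|+CpQM^3$. This proves (\ref{fine}). \hfill$\square$

\medskip
Let $\mu_r$ be the $r$-th moment of the standard normal distribution, that is, the number of perfect matchings of $r$ points. Terms containing $\mu_r$ are read as zero for odd $r$. The next lemma is the main step.

\begin{lmm}\label{wick}
Let $F=\sum a_{k,h}e(hn_kx)$ be a sum over regular letters, with $|a_{k,h}|\le\min(\eta,1/|h|)$. For $1\le r\le R$, every Fourier coefficient of
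$$
F^r-\mu_rV(F)^{r/2}
$$
has absolute value at most $\eta Q^{r/2-2/5}$.
\end{lmm}

\noindent\emph{Proof.} Consider the $r$-tuples of regular letters whose values have sum $c$. For such a tuple, let $\nu\le r!$ be the number of perfect matchings of its positions into linked pairs. The $c$-th Fourier coefficient in question is the sum of $(1-\nu)\prod a_{k,h}$ over all these tuples. Give each letter the weight $|a_{k,h}|$ and each tuple the product of its weights. We must bound the total weight of the tuples with $\nu\ne1$.

Put $\Theta=\lceil3p^{-R}\rceil$. A \emph{state} is a pair $(j,s)$ with $0\le j\le R$ and $s\in\Z$. Call it \emph{rich} if it is $(0,0)$, or if $j\ge1$ and there are $\Theta$ $j$-tuples of regular letters with sum $s$ and pairwise disjoint sets of indices. We use three facts.

First, if $(j,s)$ is rich, then $s$ is a sum of at most $R$ values with indices in $T$ with probability at least $1-(1-p^R)^\Theta>7/8$. Hence
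\begin{equation}\label{rich}
s-s'\in\cC\qquad\text{whenever $(j,s)$ and $(j',s')$ are rich.}
\end{equation}
Second, suppose that $j\ge1$ and $(j,s)$ is not rich. A maximal disjoint family then provides a set $H(j,s)$ of at most $R\Theta$ indices which meets every $j$-tuple of regular letters with sum $s$. Third, the value $s$ of a regular letter is not in $\cC$, so $(1,s)$ is not rich by (\ref{rich}). As the index and the value determine the harmonic, the regular letters with a given value have total weight at most $R\Theta\eta$.

\smallskip
\emph{Tuples with $\nu=0$.} Remove the letters of a tuple one at a time. The current state consists of the number of remaining letters and the sum of their values. In a rich state, remove the first remaining letter. In any other state $(j,s)$, remove the first letter with index in $H(j,s)$.

Let the rich states occur after $t_0<t_1<\ldots<t_m=r$ removals. By (\ref{rich}), the letters removed between consecutive rich states have their sum in $\cC$. Since they are regular, there are at least two of them. Thus $m\le r/2$. Equality would split the whole tuple into linked pairs, which is impossible when $\nu=0$. So $m\le(r-1)/2$.

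Now fix the order in which the positions are removed, and the numbers $t_0,\ldots,t_m$. There are at most $r!\,2^r$ possibilities. Choose the letters in the order of removal, so that the state is known at every step. The available letters have total weight at most $CMQ$ in each of the $m$ rich states. They have total weight at most $CMR\Theta$ in the other states, and at most $R\Theta\eta$ at the last step, whose state is not rich. Hence the tuples with $\nu=0$ have total weight at most
$$
r!\,2^r\eta\,Q^{(r-1)/2}(CMR\Theta)^r .
$$

\emph{Tuples with $\nu\ge2$.} The union of two different perfect matchings is a graph with no isolated vertex and at most $r/2-1$ components. Fix this graph, in at most $r!^2$ ways. Choose the letters component by component, so that each letter other than the first in its component is linked to an earlier one. The first letter of a component contributes weight at most $CMQ$. A later one contributes at most $CM$, by (L1). The very last letter has a known value and contributes at most $R\Theta\eta$. The total is at most
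$$
r!^2\eta\,Q^{r/2-1}(CMR\Theta)^r .
$$

Finally, the logarithm of $R!^3(CMR\Theta)^R$ is $O(R^2\log(1/p))=O(Mu^{-5})$, which is $o(\log Q)$. The lemma follows. \hfill$\square$

\subsection{Short sums and short intervals.}

Let $\cG_0=\{f\}$. For $1\le j\le\log_2Q$, let $\cG_j$ consist of the centered indicators of the dyadic intervals of length $2^{-j}$, extended periodically. In all cases $\cG_j$ is the family of translates, by multiples of $2^{-j}$, of one function with $|\hat g(h)|\le\min(2^{-j},1/|h|)$.

\begin{lmm}\label{incr}
For $N\in\Delta_i$ we have
\begin{equation}\label{l2}
\|S_N(f)-G_{[1,N]}(f)\|_2\le\sqrt N\,M^{-20}.
\end{equation}
For almost every $x$ and all large $i$, the following bounds hold for all $N\in\Delta_i$, all intervals $J\subset[1,N]$, all $0\le j\le\log_2Q$ and all $g\in\cG_j$:
\begin{align}
|S_J(g)-G_J(g)|&\le\sqrt N\,M^{-3},\label{approx}\\
|S_J(g)|&\le C\sqrt u\,\big(2^{-j/4}\sqrt{|J|}+\sqrt N\,M^{-3}\big).\label{osc}
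\end{align}
\end{lmm}

\noindent\emph{Proof.} Almost everywhere $|S_J(g)-G_J(g)|\le Z+\rho_g$, where
\begin{align*}
Z&=\sum_{0<|h|\le Q^4}\frac1{|h|}\max_J\Big|\sum_{k\in J,\ (k,h)\text{ exceptional}}e(hn_kx)\Big|,\\
\rho_g&=\sum_{k\le Q}\Big|\sum_{|h|>Q^4}\hat g(h)e(hn_kx)\Big|,
\end{align*}
and the maximum is over intervals $J\subset[1,Q]$. The Rademacher--Menshov inequality and (\ref{exc}) give
$$
\|Z\|_2\le CM^2(pQM^{11})^{1/2}\le p^{1/3}\sqrt Q .
$$
Also $\|\rho_g\|_2\le2/Q$. This proves (\ref{l2}). There are at most $2Q$ functions $g$. So by Chebyshev's inequality and the Borel--Cantelli lemma, almost everywhere we eventually have $Z\le p^{1/4}\sqrt Q$ and $\rho_g\le1$ for all $g$. This proves (\ref{approx}).

For (\ref{osc}), cover $\Delta_i$ by $O(M)$ intervals $[N_0,2N_0]$ with $N_0\in\Delta_i$, and fix one of them. Cut $[1,\min(2N_0,Q)]$ into $O(M^{30})$ cells of length at most $N_0M^{-30}$.

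Suppose first that $J$ lies in a single cell. Then $|S_J(g)|\le Z'+\rho_g$, where
$$
Z'=\sum_{0<|h|\le Q^4}\frac1{|h|}\max_{J\text{ in a cell}}\Big|\sum_{k\in J}e(hn_kx)\Big| .
$$
Sidon sets satisfy $\|\sum_{k\in J}e(hn_kx)\|_4\le C\sqrt{|J|}$, see \cite{ru}. Split $J$ into dyadic pieces, at most two of each length, and bound the maximum for each length by the $\ell^4$ norm. This gives
$$
\|Z'\|_4\le CM\cdot M^{30/4}\cdot\sqrt{N_0}\,M^{-15}.
$$
Hence $\p(Z'>\sqrt{N_0}\,M^{-3})\le CM^{-14}$.

Next let $J$ be an interval made of whole cells, and fix $j$. Write $V_g=V(G_J(g))$. By (\ref{fine}),
$$
|V_g|\le B:=C\big(2^{-j/2}|J|+N_0M^{-6}\big)\qquad(g\in\cG_j).
$$
For one member of $\cG_j$, let $V^{(a)}$ collect the linked pairs in $V_g$ whose harmonics have sum $a$ modulo $2^j$. For its translate by $t2^{-j}$ we then have $V_g=\sum_ae(-at2^{-j})V^{(a)}$. The sum of $\min(2^{-j},1/|h|)$ over the harmonics in one residue class is at most $CM2^{-j}$. So (L1) gives $|V^{(a)}|\le CM^22^{-j}N_0$, and Parseval's identity on $\Z/2^j\Z$ gives
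$$
\sum_{g\in\cG_j}|V_g|^2\le CM^4N_0^2\le CM^{16}B^2 .
$$
Apply Lemma \ref{wick} with $\eta=2^{-j}$ and $r=2\lceil u\rceil$. By (\ref{block}) we have $Q^{r/2-2/5}\le B^{r/2}$, and therefore
$$
\sum_{g\in\cG_j}\E\,G_J(g)^r\le r^{r/2}\,\E\sum_{g\in\cG_j}|V_g|^{r/2}+Q^{r/2-2/5}\le CM^{16}(rB)^{r/2}.
$$
Consequently $\max_{g\in\cG_j}|G_J(g)|\le e^{50}\sqrt{rB}$ outside a set of measure $CM^{-84}$.

There are $O(M^{62})$ choices of $N_0,J,j$, so the measures of all the exceptional sets are summable over $i$. Every interval is a union of whole cells and at most two pieces of cells. Together with (\ref{approx}), this proves (\ref{osc}). \hfill$\square$

\subsection{Proof of Theorem \ref{main}.}

For $N\in\Delta_i$ put
$$
s_N=N^{-1/2}G_{[1,N]}(f),\qquad w_N=V(s_N).
$$
By (\ref{fine}), $\|w_N\|_A\le C_0$ for a constant $C_0\ge1$.

Let $N,N'\in\Delta_i$ and $F=ts_N+t's_{N'}$ with $|t|,|t'|\le u$. The coefficient of the letter $(k,h)$ in $F$ is at most $\kappa Q^{-1/2}/|h|$, where $\kappa=2u\exp(Mu^{-29})$. Since $\kappa^R=Q^{o(1)}$, Lemma \ref{wick} gives
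\begin{equation}\label{mom}
\E(F^rU)=\mu_r\,\E\big(V(F)^{r/2}U\big)+O(Q^{-1/5})
\qquad\big(r\le R,\ \|U\|_A\le Q^{1/10}\big).
\end{equation}
There is no restriction on the frequencies of $U$. This is what allows us to condition on the variances.

\begin{lmm}\label{var}
For $N\in\Delta_i$ we have $|\gamma_N(c)-\hat w_N(c)|\le M^{-10}$ for all $c$, and
$$
\|v_N\|_A\le C,\qquad\|v_N-w_N\|_2\le C/M,\qquad\p(w_N<-M^{-1/4})\le\exp(-M^{1/5}).
$$
\end{lmm}

\noindent\emph{Proof.} By (\ref{l2}) and the trivial bound $\|s_N\|_2\le CM$, the functions $S_N(f)^2/N$ and $s_N^2$ differ by $O(M^{-19})$ in $L^1$. The first claim now follows from (\ref{mom}) with $r=2$.

A frequency retained in (\ref{vdef}) has $|\hat w_N(c)|\ge M^{-2}/2$, so there are at most $CM^2$ of them. This gives $\|v_N\|_A\le C$. The other frequencies have $|\hat w_N(c)|\le CM^{-2}$. Hence
$$
\|v_N-w_N\|_2^2\le CM^{-18}+CM^{-2}\|w_N\|_A\le CM^{-2}.
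$$

Finally, apply (\ref{mom}) with $r=2$, $F=s_N$ and $U=\exp(-\sqrt M\,w_N)$. Here $\|U\|_A\le\exp(C_0\sqrt M)$. Since $s_N^2U\ge0$, we get $\E(w_NU)\ge-1$. As $w_NU\le1$ everywhere, the negative part of $w_NU$ has integral at most $2$. Markov's inequality gives the last claim. \hfill$\square$

\medskip
In particular, $\Lambda_f$ is bounded by a constant depending only on $K$.

Fix rational numbers $\lambda\ge0$ and $0<\tau<1$. Constants may now depend on them. Put
$$
\xi_N=\exp\Big(-\frac{(s_N-\lambda\sqrt{2u})^2}{2\tau}\Big),\qquad
\phi(v)=\Big(\frac\tau{\tau+v}\Big)^{1/2}M^{-\lambda^2/(\tau+v)} .
$$
If $s_N$ were centered normal with variance $v$, the mean of $\xi_N$ would be $\phi(v)$.

Multiply $\phi$ by a smooth cutoff with values in $[0,1]$, equal to $0$ for $v\le-2\tau/3$ and to $1$ for $v\ge-\tau/2$. The product is at most $\sqrt3$, and its derivatives of each fixed order are $u^{O(1)}$. By Jackson's theorem there is a polynomial $\pi$ of degree at most $M^{1/10}$ such that
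$$
0\le\pi\le2\ \text{ on }[-C_0,C_0],\qquad\phi\le\pi\le\phi+M^{-10}\ \text{ on }[-\tau/2,C_0].
$$
Set
$$
\pi_N=\pi(w_N),\qquad X=\sum_{N\in\Delta_i}\frac{\xi_N}N,\qquad Y=\sum_{N\in\Delta_i}\frac{\pi_N}N .
$$
Then $0\le Y\le M$.

\begin{lmm}\label{bc}
We have
$$
\E\,\frac{(X-Y)^2}{Y+M^{-1/4}}\le Cu .
$$
\end{lmm}

\noindent\emph{Proof.} Let $\|U\|_A\le Q^{1/10}$ and $\|U\|_\infty\le M$. We first show that
\begin{align}
\E(\xi_NU)&=\E(\pi_NU)+O(M^{-8}),\label{one}\\
\E(\xi_N\xi_{N'}U)&=\E(\pi_N\pi_{N'}U)+O(M^{-8})\qquad(N'\ge M^{30}N).\label{pair}
\end{align}
Let $F$ be as in (\ref{mom}), with $t'=0$ in the first case. By (\ref{crude}),
\begin{equation}\label{split}
V(F)=t^2w_N+t'^2w_{N'}+O(u^2M^{-13})
\end{equation}
uniformly in $x$. In particular $|V(F)|\le Cu^2$. Expand $e^{iF}$ up to order $R-1$ and use (\ref{mom}). The Taylor remainder is at most $F^R/R!$, whose integral is at most $(Cu^2)^{R/2}/(R/2)!+O(Q^{-1/5})$. The tail of the series of $e^{-V(F)/2}$ satisfies the same bound. So
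$$
\E(e^{iF}U)=\E(e^{-V(F)/2}U)+O(M^{-20}).
$$
Let $\Omega$ be the set where $w_N,w_{N'}\ge-M^{-1/4}$. Its complement contributes $O(Me^{Cu^2}\exp(-M^{1/5}))$ to the right-hand side. On $\Omega$ we have $\exp(-t^2w_N/2)\le2$, and likewise for $N'$. Using (\ref{split}), we get
$$
\E(e^{iF}U)=\E\big(e^{-t^2w_N/2}e^{-t'^2w_{N'}/2}U\mathbf 1_\Omega\big)+O(M^{-11}).
$$
Consider the complex measure $(\tau/2\pi)^{1/2}\exp(-it\lambda\sqrt{2u}-\tau t^2/2)\,dt$. The integral of $e^{its_N}$ against it is $\xi_N$, and that of $e^{-t^2v/2}$ is $\phi(v)$. For $v\ge-\tau/2$, the range $|t|>u$ contributes $O(e^{-\tau u^2/4})$ to both. Integrating in $t$, or in $t$ and $t'$, proves (\ref{one}) and (\ref{pair}).

We now construct a weight. Let $a=M^{-1/4}$ and $n=\lceil M^{5/8}\rceil$, and let $T_n$ be the Chebyshev polynomial. Then $T_n(1+2a/M)\ge1+2n^2a/M\ge2$. So
$$
\omega(y)=\frac1{y+a}\Big(1-\frac{T_n(1-2y/M)}{T_n(1+2a/M)}\Big)
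$$
is a polynomial of degree less than $n$ with $1/2\le(y+a)\omega(y)\le3/2$ on $[0,M]$. Put $W=\omega(Y)$.

A polynomial of degree $d$ bounded by $B$ on $[0,1]$ has coefficients of total absolute value at most $BC^d$. Since $\|\cdot\|_A$ is submultiplicative, it follows that
$$
\|\pi_N\|_A,\ \|Y\|_A\le\exp(CM^{1/10}),\qquad\|W\|_A\le\exp(CM^{3/4}).
$$
Also $0\le W\le2M^{1/4}$. So (\ref{one}) and (\ref{pair}) apply with $U=W$, and (\ref{one}) also applies with $U=\pi_{N'}W$. If $N'/N\notin[M^{-30},M^{30}]$, they give
$$
\E\big((\xi_N-\pi_N)(\xi_{N'}-\pi_{N'})W\big)=O(M^{-8}).
$$
For the other pairs, this expectation is at most
$$
2\,\E\big((\xi_N+\pi_N)W\big)=4\,\E(\pi_NW)+O(M^{-8}).
$$
For fixed $N$ these remaining $N'$ form a set of $\ell$-measure $O(u)$. Summing with weights $1/(NN')$, we obtain $\E((X-Y)^2W)\le Cu\,\E(YW)+O(M^{-6})\le Cu$. \hfill$\square$

\medskip
Call $N\in\Delta_i$ \emph{good} at $x$ if $|v_N-w_N|\le\tau/2$ and $w_N\ge-\tau/2$. By Lemma \ref{var}, the set of $N\in\Delta_i$ that are not good has expected $\ell$-measure $O(1/M)$. Now use Lemma \ref{bc}, Markov's inequality and the Borel--Cantelli lemma. For almost every $x$, all rational $\lambda,\tau$ as above and every $\ve>0$, we have for large $i$
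\begin{equation}\label{as}
\ell\{N\in\Delta_i\text{ not good}\}\le M^{-1/2},\qquad(X-Y)^2\le M^\ve(Y+M^{-1/4}).
\end{equation}
Fix such an $x$ at which Lemma \ref{incr} also holds. Let $\Lambda^*$ be the limsup in Theorem \ref{main}; it is finite by (\ref{osc}). By (\ref{approx}), the difference between $s_N/\sqrt{2u}$ and $S_N(f)/\sqrt{2N\log\log N}$ tends to $0$.

Let $A_i(\lambda)$ be the part of the series in (\ref{test}) with $N\in\Delta_i$. Since $v_N$ is bounded, for $\lambda'>\lambda$ there is $\delta>0$ such that $A_i(\lambda')\le M^{-\delta}A_i(\lambda)$ for large $i$. Consequently, for suitable $\delta>0$ depending on $x$ and $\lambda$,
\begin{equation}\label{dich}
\begin{aligned}
A_i(\lambda)&\le M^{-\delta}\ \text{ for all large $i$}&&\text{if }\lambda>\Lambda_f(x),\\
A_i(\lambda)&\ge M^{\delta}\ \text{ for infinitely many $i$}&&\text{if }0<\lambda<\Lambda_f(x).
\end{aligned}
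\end{equation}

\emph{The lower bound.} Let $\lambda$ be rational with $0<\lambda<\Lambda_f(x)$. For good $N$ with $v_N>0$ we have $\tau+w_N\ge v_N+\tau/2$, and so $\pi_N\ge C^{-1}(\log N)^{-\lambda^2/v_N}$. By (\ref{as}) and (\ref{dich}), $Y\ge M^{\delta/2}$ for infinitely many $i$. The same is true for $\lambda=0$, with $\delta=1$, because then $\pi_N\ge C^{-1}$ for all good $N$.

For these $i$, (\ref{as}) gives $X\ge1$. Thus $\xi_N\ge1/M$ for some $N\in\Delta_i$, which implies $s_N\ge(\lambda-\sqrt\tau)\sqrt{2u}$. Letting $\tau\to0$ and taking the supremum over $\lambda$, we get $\Lambda^*\ge\Lambda_f(x)$.

\smallskip
\emph{The upper bound.} Suppose that $\Lambda_f(x)<\lambda_0<\lambda_1<\Lambda^*$. Choose a rational $\tau<\min(1,\lambda_1^2/4)$ so small that
$$
\frac{\lambda_1^2}{v+2\tau}\ge\min\Big(2,\frac{\lambda_0^2}v\Big)\qquad\text{for all }v>0 .
$$
For rational $\lambda\ge\lambda_1$ and good $N$ we then have
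$$
\pi_N\le3M^{-2}+2(\log N)^{-\lambda_0^2/v_N},
$$
where the last term is omitted if $v_N\le0$. By (\ref{as}) and (\ref{dich}) there is $\delta\in(0,1/4)$, not depending on $\lambda$, such that $Y\le M^{-\delta}$ for large $i$. Then (\ref{as}) with $\ve=\delta/4$ gives
\begin{equation}\label{small}
X\le M^{-\delta/3}\qquad\text{for large }i .
\end{equation}

Choose $\theta>0$ with $9\theta^2/\tau<\delta/3$, and a rational $\lambda\ge\lambda_1$ with $|\lambda-\Lambda^*|<\theta$. For infinitely many $N$, the quotient $S_N(f)/\sqrt{2N\log\log N}$ is within $2\theta$ of $\lambda$. By (\ref{osc}) there is a fixed $\rho\in(0,1)$ such that, for all large such $N$, every $N'\in[N,(1+\rho)N]$ satisfies $|s_{N'}/\sqrt{2u}-\lambda|\le3\theta$. Here $u$ belongs to the block containing $N'$. These $N'$ meet at most two blocks. For one of the two we get $X\ge(\rho/5)M^{-9\theta^2/\tau}$, contradicting (\ref{small}).

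Hence $\Lambda^*=\Lambda_f(x)$. Replacing $f$ by $-f$ does not change $v_N$, which gives the statement about the liminf. \hfill$\square$

\subsection{Proof of Theorem \ref{disc}.}

Let $g_I$ be the periodic extension of $\mathbf 1_I-|I|$, so that $ND_N=\sup_I|S_N(g_I)|$. The inequality $\ge$ in (\ref{disclil}) follows from Theorem \ref{main}. Since $|\hat g_I(h)|\le1/|h|$, Lemma \ref{var} bounds all the $\Lambda_I$ by one constant depending only on $K$.

Fix $m\ge1$ and let $N\in\Delta_i$. By monotonicity, rounding the endpoints of $I$ to multiples of $2^{-\lfloor\log_2Q\rfloor}$ changes the supremum by $O(1)$. A rounded interval differs from one with endpoints in $2^{-m}\Z$ by adding or removing at most two dyadic intervals of each length $2^{-j}$, where $m<j\le\log_2Q$. Summing (\ref{osc}) over these $j$, we find that almost everywhere, for large $N$,
$$
ND_N\le\max_{I}|S_N(g_I)|+C2^{-m/4}\sqrt{Nu}+C\sqrt N .
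$$
The maximum is over the finitely many intervals with endpoints in $2^{-m}\Z$. Apply Theorem \ref{main} to each of them and let $m\to\infty$. \hfill$\square$

\subsection{Proofs of Theorems \ref{thr} and \ref{perm}.}

\emph{Proof of Theorem \ref{thr}.} Let $f_d$ be the $d$-th partial sum of the Fourier series of $f$, and let $w_{N,d}$ be the polynomial $w_N$ formed with $f_d$. By bilinearity and (\ref{fine}), applied with $g=f-f_d$ and $\eta=1/d$,
\begin{equation}\label{trunc}
\|w_N-w_{N,d}\|_A\le C(d^{-1/2}+M^{-6}).
\end{equation}
Fix $d$ and $\ve>0$. By (\ref{few}) and Lemma \ref{var}, the nonconstant Fourier coefficients of $w_{N,d}$ are $O(M^{-1+\ve})$. As $\|w_{N,d}\|_A\le C$, the variance of $w_{N,d}$ is $O(M^{-1+\ve})$ too. Moreover $\E w_N\to\gamma$. Given $\tau>0$, we choose $d$ large and conclude from (\ref{trunc}) and Lemma \ref{var} that
$$
\p(|v_N-\gamma|>\tau)=O(M^{-1+\ve}).
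$$
So for almost all $x$ and large $i$, the $N\in\Delta_i$ with $|v_N-\gamma|>\tau$ form a set of $\ell$-measure at most $M^{2\ve}$. They contribute $O(M^{2\ve-\lambda^2/C})$ to $A_i(\lambda)$. For fixed $\lambda>0$ and small $\ve$ this is summable over $i$. The remaining terms of the series converge if $\lambda^2>\gamma+\tau$. By (\ref{block}) they diverge if $\lambda^2<\gamma-\tau$. Thus $\Lambda_f=\sqrt\gamma$ a.e.

Under the additional hypothesis, $\E w_{N,d}\to\|f_d\|_2^2$. Then (\ref{trunc}) and Lemma \ref{var} give (\ref{gamma}) with $\gamma=\|f\|_2^2$. The claim on the discrepancy follows from Theorem \ref{disc}, because $\sup_I\|g_I\|_2=1/2$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{perm}.} Both conditions are invariant under permutations, so their sufficiency follows from Theorem \ref{thr}.

Suppose that $\mathbf D_2$ fails for the coefficients $a,b$. Put $f(x)=\cos2\pi ax+\cos2\pi bx$. For $m=1,2,\ldots$ we choose $c_m\ne0$ and $2^m$ solutions of $an_k+bn_l=c_m$. We require that all the chosen terms are different, and that no two of them have ratio $|a/b|$. This can be done greedily if $c_m$ has enough solutions. Indeed, each term occurs in at most two solutions, each chosen term rules out at most three terms, and at most three solutions have $n_k/n_l\in\{1,|a/b|,|b/a|\}$.

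List the chosen pairs in order of $m$, and insert the remaining terms at a set of positions of density zero. Each inserted term creates only $O(1)$ solutions of the relevant equations with $c=0$. So for this permutation (\ref{gamma}) holds with $\gamma=\|f\|_2^2$.

For large $N$, the first $N$ terms contain at least $N/9$ pairs belonging to a single $c_m$. Since $\hat f\ge0$, we get $\gamma_N(c_m)\ge1/36$. The function $v_N-\gamma_N(0)$ therefore has mean zero and $L^1$ norm at least $1/36$. It follows that
\begin{equation}\label{plus}
\E\big(v_N-\|f\|_2^2\big)_+\ge1/100\qquad\text{for large }N .
\end{equation}

If instead $L_N(a,b,0)$ is unbounded for some $a,b$ with $a+b\ne0$, take $f$ of the same form. List infinitely many disjoint solutions of $an_k+bn_l=0$, and insert the other terms as before. Then $\gamma_N(0)\ge\|f\|_2^2+1/8-o(1)$, and (\ref{plus}) holds again.

In both cases $v_N$ is bounded, so there is $\delta>0$ with $\p(v_N\ge\|f\|_2^2+\delta)\ge\delta$ for large $N$. By Fubini's theorem and Fatou's lemma, for $x$ in a set of positive measure there are infinitely many $i$ with
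$$
\ell\{N\in\Delta_i:v_N(x)\ge\|f\|_2^2+\delta\}\ge\tfrac12\delta\,\ell(\Delta_i)=M^{1-o(1)} .
$$
For these $x$ the series in (\ref{test}) diverges whenever $\lambda^2<\|f\|_2^2+\delta$. Hence $\Lambda_f(x)>\|f\|_2$, and Theorem \ref{main} proves necessity in (a) and (b). \hfill$\square$

\medskip
For a trigonometric polynomial of degree $d$, the proof of Theorem \ref{thr} uses its hypotheses only for $|a|,|b|\le d$. For $|a|=|b|=1$, the function in the last proof is $2\cos2\pi x$. This proves Theorem \ref{trigperm}.

\subsection{Proof of Theorem \ref{any}.}

Let $m_j=100^j$. Choose integers $0\le c_j\le j$ so that every nonnegative integer occurs infinitely often. The $j$-th group of our sequence is the single term $m_j$ if $c_j=0$, and the pair $m_j,\,2m_j+c_j$ otherwise. Clearly (\ref{had}) holds with $q=2$.

The frequencies coming from the $j$-th group are among $\pm m_j$, $\pm2m_j$, $\pm(2m_j+c_j)$ and $\pm(4m_j+2c_j)$. Add to one of them a frequency from the same or an earlier group. The result is $0$, or $\pm c_j$, or has absolute value between $m_j/2$ and $9m_j$. A given integer has only $O(1)$ representations of the last kind. So for any permutation
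\begin{equation}\label{coef}
\gamma_N(0)=1,\qquad\gamma_N(\pm c)=\frac{t_N(c)}{2N}+O(1/N)\quad(c\ge1),
\end{equation}
where $t_N(c)$ counts the pairs with $c_j=c$ contained in the first $N$ terms.

Call a cosine polynomial $\psi=\sum_{c\ge1}\psi_c\cos2\pi cx$ \emph{admissible} if all $\psi_c\ge0$ and $\psi(0)\le1/2$. We claim that for any admissible $\psi^{(1)},\psi^{(2)},\ldots$ there is a permutation with
\begin{equation}\label{goal}
\Lambda_f^2=1+\limsup_{m\to\infty}\psi^{(m)} .
\end{equation}
We build it in stages. Stage $m$ begins with the first unused group. It then lists unused groups so that, among its first $n$ terms, there are $n\psi^{(m)}_c+O_m(1)$ pairs with $c_j=c$ for each $c$ with $\psi^{(m)}_c>0$. Single terms fill the remaining places.

Make each stage long enough in terms of the earlier stages and of the current and next polynomials. By (\ref{coef}), throughout stage $m$ the function $v_N-1$ is then uniformly within $o(1)$ of a convex combination of $\psi^{(m-1)}$ and $\psi^{(m)}$. We may also arrange that it is within $o(1)$ of $\psi^{(m)}$ on at least one whole block $\Delta_i$. The first property gives $\le$ in (\ref{goal}). The second, with (\ref{block}), gives $\ge$.

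It remains to choose the polynomials. Take continuous functions $0\le\varphi_s\le1/5$ on $[0,1/2]$ which converge a.e.\ to $\Lambda^2-1$. Put
$$
\Phi_n(x)=\Big(\frac{\sin\pi nx}{n\sin\pi x}\Big)^2-\frac1n .
$$
This cosine polynomial has nonnegative coefficients and no constant term. It satisfies $|\Phi_n|\le1$ and $\Phi_n(0)\to1$, and it tends to $0$ uniformly away from the integers. For $s\ge5$ and $y\in I_s=[1/s,1/2-1/s]$ consider
$$
\psi_y(x)=\tfrac25\Phi_n(x)+\varphi_s(y)\big(\Phi_n(x-y)+\Phi_n(x+y)\big).
$$
For large $n=n(s)$ all these polynomials are admissible. Let $y$ run through a sufficiently fine finite subset of $I_s$. If $n$ was chosen large enough, uniform continuity gives $|\max_y\psi_y-\varphi_s|\le1/s$ on $I_s$.

List these finite families one after another, for $s=5,6,\ldots$. The resulting sequence has limsup $\Lambda^2-1$ a.e.\ on $[0,1/2]$, and by evenness a.e.\ on $[0,1]$. Now (\ref{goal}) and Theorem \ref{main} complete the proof. \hfill$\square$

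\end{document}
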